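# A short proof that most Hassett divisors are of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the theorem of Tanimoto and Várilly-Alvarado on the Kodaira dimension of the moduli spaces $\mathcal C_d$ of special cubic fourfolds. The lattices needed to construct cusp forms are read off from one Dynkin diagram, an arithmetic progression of discriminants at a time. The proof also shows that $\mathcal C_{150}$, $\mathcal C_{180}$, $\mathcal C_{192}$ are of general type, and that $\mathcal C_{90}$, $\mathcal C_{120}$, $\mathcal C_{132}$ have nonnegative Kodaira dimension.

## 1. Introduction

For $d>6$ with $d\equiv0,2\pmod 6$, the special cubic fourfolds of discriminant $d$ form an irreducible $19$-dimensional variety $\mathcal C_d$ [Ha]. We prove the following.

**Theorem.** *Let $d\equiv 0$ or $2\pmod 6$.*

*(a) If $d\ge114$ and $d\notin\{120,122,128,132,138,152\}$, then $\mathcal C_d$ is of general type.*

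*(b) If $d\ge 86$ and $d\notin\{92,96,108\}$, then $\mathcal C_d$ has nonnegative Kodaira dimension.*

**Previous results.** To my knowledge, the best previous result is [TVA, Theorem 1.1], due to Tanimoto and Várilly-Alvarado. Written in terms of $d$, it is the theorem above with the further exceptions $150,180,192$ in (a) and $90,120,132,180$ in (b). I know of no other proof of it. Some cases follow from the results of Gritsenko, Hulek and Sankaran on K3 surfaces [GHS07]. Ma's finiteness theorem [Ma18] covers all sufficiently large $d\equiv2\pmod6$.

The proof in [TVA] follows the strategy of Kondō [Ko] and [GHS07]. One embeds the period lattice in the Borcherds lattice so that its orthogonal complement has few roots, and obtains a cusp form of low weight.

For $d=6n+2$, the embeddings in [TVA] come from estimates for representation numbers and local densities, and a computer search for $n<1207$. For $d=6n$, they come from a case analysis of involutions of root systems, a theorem on sums of three nonzero squares, and a computer search for $n<5636$.

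**What is new.** We keep the general strategy and need none of the tools in the preceding paragraph. Both congruence classes are treated together.

1. The orthogonal complement is described by labelling the nodes of the Dynkin diagram of $U\oplus E_6$. Its roots depend only on which labels are zero, and its determinant $d$ is a *linear* function of the last label. Thirteen families of labellings cover every $d\ge 222$, and fourteen more cover the smaller values. Each is checked by one line of arithmetic.
2. We do not require the embedding to be compatible with the full monodromy group. We show that the cusp form vanishes on the whole ramification divisor, and then take an eigenvector in the span of its translates.

Reading off roots from zero labels is classical. Gritsenko used it for five individual K3 degrees in the appendix to [PS]. The use of rank $8$ lattices of small determinant in §5 goes back to [GHS07] and also appears in [TVA].

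## 2. Standard facts

Lattices are integral, and a *root* is a vector of norm $x^2=(x,x)=2$. Root lattices are positive definite. We therefore use signature $(19,2)$, the opposite sign to much of the cited literature.

If $P$ is a primitive nondegenerate sublattice of a unimodular lattice, orthogonal projection maps the unimodular lattice onto $P^\vee$. Moreover, the discriminant groups of $P$ and $P^\perp$ are canonically isomorphic, so $|\det P|=|\det P^\perp|$. We use these facts freely. We also use Kneser's theorem [Kn] that a positive definite unimodular lattice of rank $j\le10$ is $\mathbb Z^j$ or $E_8\oplus\mathbb Z^{j-8}$.

### Periods

Let $\Lambda$ be the middle cohomology of a cubic fourfold. It is unimodular of signature $(21,2)$. Let $h\in\Lambda$ be the square of the hyperplane class. Then $(h,h)=3$ and
$$\Lambda_0:=h^\perp\cong A_2\oplus U^2\oplus E_8^2 .$$
Let $K\ni h$ be a primitive positive definite sublattice of rank $2$ and determinant $d$, and put $L=K^\perp$. Under $\Lambda/\mathbb Zh\cong\Lambda_0^\vee$, the image of $K$ is generated by a primitive vector $v\in\Lambda_0^\vee$. Thus
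$$v^2=d/3,\qquad L=\Lambda_0\cap v^\perp .$$

Let $\mathcal D$ be a component of $\{[Z]\in\mathbb P(L_{\mathbb C}):Z^2=0,\ (Z,\bar Z)<0\}$, and let $O^+(L)$ be its stabilizer in $O(L)$. Put
$$G=\{g\in O(\Lambda): gh=\pm h,\ gv=\pm v,\ g\mathcal D=\mathcal D\},$$
where the two signs are independent. The image $\Gamma$ of $G$ in $O^+(L)$ has finite index and contains $-1$.

**Fact A** ([Vo], [Ha, §§2–3]). *The variety $\mathcal C_d$ is birational to $\Gamma\backslash\mathcal D$.*

Hassett requires $gh=h$. We have only adjoined $-1$, which acts trivially on $\mathcal D$.

### Modular forms

A modular form of weight $w$ and character $\chi$ is a holomorphic function $F$ on the cone over $\mathcal D$, homogeneous of degree $-w$, with $F(gZ)=\chi(g)F(Z)$. For a primitive $r\in L$ with $r^2>0$, put $\mathcal D_r=\mathcal D\cap r^\perp$. We call $\mathcal D_r$ a *mirror* if the reflection in $r$ belongs to $\Gamma$.

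Let $B$ be an even unimodular lattice of signature $(26,2)$. Borcherds [Bo] constructed a form $\Phi_{12}$ of weight $12$ for $O^+(B)$. Its zeros are simple, and they are exactly the hyperplanes orthogonal to the roots of $B$.

**Fact B** ([BKPS], [GHS13, Theorem 8.2 and Corollary 8.12]). *Let $L\subset B$ be a primitive embedding. Suppose that the roots of its orthogonal complement are $\pm\rho_1,\dots,\pm\rho_N$, with $N\ge1$. Then the restriction $F$ of*
$$\Phi_{12}(Z)\Big/\prod_{i=1}^N(Z,\rho_i)$$
*to the cone over $\mathcal D$ is a nonzero cusp form of weight $12+N$ and character $\det$ for $\widetilde O^+(L)$, the subgroup of $O^+(L)$ acting trivially on $L^\vee/L$.*

The displayed quotient is holomorphic and still vanishes on every other root hyperplane. This gives a vanishing criterion.

> **(V)** If the projection to $L_{\mathbb Q}$ of some root of $B$ is a nonzero multiple of $r$, then $F$ vanishes on $\mathcal D_r$.

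**Fact C** (the cusp form criterion of [GHS07, Theorem 1.1]; see [Ma21, §8]). *Let $F$ be a nonzero cusp form for $\Gamma$ of weight $w$ and character $\chi:\Gamma\to\{\pm1\}$. Suppose that $F$ vanishes on all mirrors, and that $\chi(g)=1$ whenever $(g-1)^3=0$. Then $\Gamma\backslash\mathcal D$ is of general type if $w<19$, and has nonnegative Kodaira dimension if $w=19$.*

The case $w=19$ is usually stated only for $\chi=\det$, so we recall the deduction. There is a projective toroidal compactification with canonical singularities ([GHS07, Theorem 2.1], [Ma18, Appendix]). The ramification divisor of $\mathcal D\to\Gamma\backslash\mathcal D$ is the union of the mirrors [GHS07, Corollary 2.13]. There are no irregular cusps, because $-1\in\Gamma$. Translations $g$ at the cusps satisfy $(g-1)^3=0$, so $F$ vanishes to order at least $1$ on each boundary divisor.

Let $m$ be even and let $f$ be a form of weight $m(19-w)$ and trivial character. Then $F^mf$ has weight $19m$ and vanishes to order at least $m$ on the mirrors and the boundary. It therefore defines a regular $m$-canonical form [Ma21, Corollary 8.8]. If $w<19$, the dimension of the space of such $f$ grows like $m^{19}$. If $w=19$, take $m=2$ and $f=1$.

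## 3. Lattices with few roots

Let $H$ be the lattice with a basis of eight roots forming the diagram below. Adjacent roots have product $-1$, and other pairs are orthogonal.

```
b1 --- a1 --- o --- a3 --- b3 --- e
              |
              a2
              |
              b2
```

Deleting $e$ leaves the affine diagram $\widetilde E_6$, whose null vector is
$$\delta=3o+\sum_{i=1}^3(2a_i+b_i).$$
We have $(\delta,e)=-1$, and $\delta$ is orthogonal to the other seven basis vectors. Hence
$$H=\langle\delta,e\rangle\oplus\langle o,a_1,a_2,a_3,b_1,b_2\rangle\cong U\oplus E_6,$$
of signature $(7,1)$. We will also need the vector
$$\mu=\tfrac13(a_1-b_1-a_2+b_2).$$
Its products with $a_1,b_1,a_2,b_2$ are $1,-1,-1,1$, and it is orthogonal to the other basis vectors. So $\mu\in H^\vee$ and $\mu^2=4/3$.

A vector $\lambda\in H^\vee$ is specified by eight arbitrary integers, its *labels*
$$c=(\lambda,o),\qquad x_i=(\lambda,a_i),\qquad y_i=(\lambda,b_i),\qquad t=(\lambda,e).$$
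Write $q(x,y)=x^2+xy+y^2$, and put
$$k=(\lambda,\delta)=3c+\sum_{i=1}^3(2x_i+y_i),\qquad Q=\sum_{i=1}^3 q(x_i,y_i).$$

**Lemma 1.** *We have $-3\lambda^2=2k(2k+x_3+2y_3)-2Q+6kt$.*

*Proof.* The space $H_{\mathbb Q}$ is the orthogonal sum of the spans of $\langle\delta,e\rangle$ and of three copies of $A_2$, namely $\langle a_1,b_1\rangle$, $\langle a_2,b_2\rangle$ and $\langle a_3,b_3-\delta\rangle$. Inverting these four $2\times2$ Gram matrices gives
$$\lambda^2=-2k(k+t)+\tfrac23\bigl(q(x_1,y_1)+q(x_2,y_2)+q(x_3,y_3-k)\bigr).$$
Now use $q(x_3,y_3-k)=q(x_3,y_3)-k(x_3+2y_3)+k^2$. ∎

**Lemma 2.** *If all labels are nonnegative, every root of $H$ orthogonal to $\lambda$ is an integral combination of the basis vectors with label $0$.*

*Proof.* It suffices to show that the nonzero coefficients of a root $\rho$ all have the same sign. This is a special case of [Ka, Proposition 5.10], and we prove it directly.

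Otherwise $\rho=\rho'-\rho''$, where $\rho'$ and $\rho''$ are nonzero, have nonnegative coefficients and have disjoint supports. Then $(\rho',\rho'')\le0$, so $\rho'^2+\rho''^2\le2$. Every proper subdiagram is a union of ADE diagrams, except for $\widetilde E_6$, which is semidefinite with radical $\mathbb Z\delta$. Since $H$ is even, one of the two vectors, say $\rho'$, is isotropic. So $\rho'=m\delta$ and $\rho''=m'e$ with $m,m'\ge1$. But then $\rho^2=2mm'+2m'^2\ge4$, a contradiction. ∎

**Proposition 3.** *For every $d$ in part (b) of the Theorem, there is a primitive $\lambda\in H^\vee$ with $\lambda^2=-d/3$ such that:*

1. *the lattice $M=H\cap\lambda^\perp$ has $N$ pairs of roots, where $1\le N\le7$, and $N\le6$ if $d$ is as in part (a);*
2. *if $3\mid d$, then $(\lambda,\mu)=0$.*

*Proof.* Each row of the two tables below fixes every label except $t\ge0$. The labels are single digits, listed as $(c;\ x_1y_1,\ x_2y_2,\ x_3y_3)$. The value $d=-3\lambda^2$ comes from Lemma 1.

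The last two columns give the subdiagram of zero labels, followed by $N$ in parentheses. By Lemma 2, one finds $N$ by counting $1,3,6$ for each component $A_1,A_2,A_3$, respectively. A dash means that $t=0$ is not used.

For example, in row 1 we have $k=3+1+2=6$ and $Q=3+1+1=5$, so $d=12\cdot13-10+36t$. The nodes with label zero are $o,a_2,b_3$, together with $e$ when $t=0$.

*The case $d\equiv2\pmod6$.*

| Row | Labels | $k$ | $Q$ | $d$ | $t=0$ | $t\ge1$ |
|---|---|---|---|---|---|---|
| 1 | (0; 11, 01, 10) | 6 | 5 | $146+36t$ | $2A_2$ (6) | $A_2+A_1$ (4) |
| 2 | (1; 01, 00, 10) | 6 | 2 | $152+36t$ | $2A_2+A_1$ (7) | $A_2+2A_1$ (5) |
| 3 | (0; 11, 10, 01) | 6 | 5 | $158+36t$ | $A_2+2A_1$ (5) | $A_2+A_1$ (4) |
| 4 | (1; 10, 00, 01) | 6 | 2 | $164+36t$ | $A_2+3A_1$ (6) | $A_2+2A_1$ (5) |
| 5 | (0; 10, 01, 11) | 6 | 5 | $170+36t$ | $A_2+2A_1$ (5) | $A_2+A_1$ (4) |
| 6 | (1; 10, 01, 00) | 6 | 2 | $140+36t$ | – | $A_2+2A_1$ (5) |
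| 7 | (1; 01, 00, 01) | 5 | 2 | $116+30t$ | $A_2+3A_1$ (6) | $A_2+2A_1$ (5) |
| 8 | (0; 10, 01, 10) | 5 | 3 | $104+30t$ | $2A_2+A_1$ (7) | $A_2+2A_1$ (5) |
| 9 | (0; 11, 01, 01) | 5 | 5 | $110+30t$ | $A_3+A_1$ (7) | $A_3$ (6) |
| 10 | (1; 10, 00, 00) | 5 | 1 | $98+30t$ | – | $2A_2+A_1$ (7) |
| 11 | (1; 01, 00, 00) | 4 | 1 | $62+24t$ | – | $2A_2+A_1$ (7) |
| 12 | (0; 10, 01, 01) | 4 | 3 | $74+24t$ | – | $A_3+A_1$ (7) |

Rows 1–6 give $N\le6$ for all $d\ge158$ in this class. Rows 7, 8, 9 and 1 do so for $d=116,134,140,146$, respectively. The remaining values have $N=7$: they are $86$ (row 11), $98$ and $122$ (row 12), $104$ (row 8), $110$ (row 9), $128$ (row 10) and $152$ (row 2).

*The case $d\equiv0\pmod6$.*

| Row | Labels | $k$ | $Q$ | $d$ | $t=0$ | $t\ge1$ |
|---|---|---|---|---|---|---|
| 13 | (1; 02, 02, 00) | 7 | 8 | $180+42t$ | – | $A_2+2A_1$ (5) |
| 14 | (0; 12, 01, 10) | 7 | 9 | $192+42t$ | $2A_2$ (6) | $A_2+A_1$ (4) |
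| 15 | (1; 01, 01, 10) | 7 | 3 | $204+42t$ | $A_2+2A_1$ (5) | $3A_1$ (3) |
| 16 | (0; 11, 11, 01) | 7 | 7 | $210+42t$ | $A_2+A_1$ (4) | $A_2$ (3) |
| 17 | (0; 10, 10, 11) | 7 | 5 | $228+42t$ | $4A_1$ (4) | $3A_1$ (3) |
| 18 | (1; 01, 01, 02) | 7 | 6 | $240+42t$ | $4A_1$ (4) | $3A_1$ (3) |
| 19 | (0; 10, 10, 03) | 7 | 11 | $258+42t$ | $A_2+3A_1$ (6) | $A_2+2A_1$ (5) |
| 20 | (1; 01, 01, 01) | 6 | 3 | $162+36t$ | $4A_1$ (4) | $3A_1$ (3) |
| 21 | (0; 11, 11, 00) | 6 | 6 | $132+36t$ | – | $A_3$ (6) |
| 22 | (1; 01, 01, 00) | 5 | 2 | $96+30t$ | – | $A_2+2A_1$ (5) |
| 23 | (0; 10, 10, 01) | 5 | 3 | $114+30t$ | $A_2+3A_1$ (6) | $A_2+2A_1$ (5) |
| 24 | (0; 01, 01, 11) | 5 | 5 | $120+30t$ | $A_3+A_1$ (7) | $A_3$ (6) |
| 25 | (0; 11, 00, 10) | 5 | 4 | $102+30t$ | – | $A_3+A_1$ (7) |
| 26 | (1; 00, 00, 01) | 4 | 1 | $78+24t$ | – | $2A_2+A_1$ (7) |
| 27 | (0; 01, 01, 10) | 4 | 3 | $66+24t$ | – | $A_3+A_1$ (7) |

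Rows 13–19 give $N\le6$ for all $d\ge222$ in this class, and for $192,204,210$. The other values in (a) are:

- $162,198$ (row 20) and $168$ (row 21);
- $126,156,186,216$ (row 22);
- $114,144,174$ (row 23) and $150,180$ (row 24).

The remaining values have $N=7$: they are $90$ and $138$ (row 27), $102$ (row 26), $120$ (row 24) and $132$ (row 25).

Every row contains a label $1$, so $\lambda$ is primitive in $H^\vee$. Every row of the second table has $x_1-y_1=x_2-y_2$, which says that $(\lambda,\mu)=0$. ∎

## 4. The cusp form

Fix $d$, $\lambda$, $M$ and $N$ as in Proposition 3.

The inclusion $A_2\oplus E_6\subset E_8$ gives an even unimodular overlattice $W\supset\Lambda_0\oplus H$ of index $3$ and signature $(27,3)$. Both $\Lambda_0$ and $H$ have discriminant group $\mathbb Z/3$, and the vectors in the nonzero classes have nonintegral norm. Consequently:

> **(G)** If $x\in\Lambda_0^\vee$ and $y\in H^\vee$ satisfy $x^2+y^2\in\mathbb Z$, then $x+y$ or $x-y$ lies in $W$.

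Indeed, either both classes are zero, or both are nonzero and are glued to each other up to sign.

Since $v^2+\lambda^2=0$, we may change the sign of $v$ so that $z=v+\lambda$ lies in $W$. This vector is primitive and isotropic. Hence
$$B=(W\cap z^\perp)/\mathbb Zz$$
is even unimodular of signature $(26,2)$. It contains $L\oplus M$, which has rank $21+7=28$.

Both summands are primitive in $B$. To see this, suppose that $x\in L_{\mathbb Q}$, $s\in\mathbb Q$ and $x+sz\in W$. Projecting to $H^\vee$ gives $s\lambda\in H^\vee$, so $s\in\mathbb Z$. Hence $x\in W\cap L_{\mathbb Q}=L$. The same argument, with $v$ in place of $\lambda$, applies to $M$.

Thus $M$ is the orthogonal complement of $L$ in $B$. Fact B gives a nonzero cusp form $F$ of weight $12+N$ and character $\det$ for $\widetilde O^+(L)$.

## 5. Vanishing on the mirrors

**Lemma 4.** *A positive definite lattice $S$ of rank $8$ and determinant $m$ or $4m$, with $m\in\{1,2,3\}$, has at least $20$ roots.*

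*Proof.* First we show that $S$ has index at most $2$ in a lattice $S'$ of determinant $m$, possibly odd. If $\det S=4m$, then $S^\vee/S$ contains $\mathbb Z/4$ or $(\mathbb Z/2)^2$. In the first case, let $y$ have order $4$; then $(2y)^2=(4y,y)\in\mathbb Z$. In the second case, the norm is a homomorphism $(\mathbb Z/2)^2\to\frac12\mathbb Z/\mathbb Z$, so it has a nonzero kernel. Either way there is a class of order $2$ and integral norm, and we adjoin it to $S$.

Next we show that $S'$ contains $D_6$ or $E_6$. If $m=1$, then $S'$ is $\mathbb Z^8$ or $E_8$. Otherwise a generator of its discriminant group has norm $\frac12$, $\frac23$ or $\frac13$ modulo $\mathbb Z$. Gluing $S'$ to $T=\langle2\rangle$, $\langle3\rangle$ or $A_2$, respectively, exhibits $S'$ as $T^\perp$ in a unimodular lattice of rank $j=9$ or $10$.

- If this lattice is $\mathbb Z^j$, then $T$ involves at most three coordinates, so $S'\supset\mathbb Z^6\supset D_6$.
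- If it is $E_8\oplus\mathbb Z^{j-8}$, then the projection of $T$ to $E_8$ is $A_1$ or $A_2$, so $S'\supset E_6$.

Finally, consider a subsystem $\{\pm\alpha,\pm\beta,\pm(\alpha+\beta)\}$ of type $A_2$ in this $D_6$ or $E_6$. Since $[S':S]\le2$, at least one of its three pairs lies in $S$. By transitivity of the Weyl group, every root lies in the same number of such subsystems. So $S$ contains at least a third of the $60$ or $72$ roots. ∎

**Proposition 5.** *The form $F$ vanishes on every mirror $\mathcal D_r$.*

*Proof.* Choose $g\in G$ that restricts on $L$ to the reflection in $r$.

*Case 1: $gv=v$.* Then $g$ acts on all of $\Lambda_0$ as the reflection in the primitive vector $r$. Hence $2r/r^2\in\Lambda_0^\vee\subset\frac13\Lambda_0$, so $r^2$ is $2$ or $6$. If $r^2=2$, apply (V) to $r$ itself.

If $r^2=6$, then $r/3$ generates $\Lambda_0^\vee/\Lambda_0$. Since $(v,r)=0$, the vector $v$ pairs integrally with all of $\Lambda_0^\vee$. So $v\in\Lambda_0$ and $3\mid d$, and therefore $(\lambda,\mu)=0$. By (G), one of the vectors $r/3\pm\mu$ lies in $W$. It is orthogonal to $z$ and has norm $\frac23+\frac43=2$. Its image in $B$ is a root whose projection to $L_{\mathbb Q}$ is $r/3$, so (V) applies.

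*Case 2: $gv=-v$.* Put
$$K_r=\Lambda\cap(\mathbb Qh+\mathbb Qv+\mathbb Qr),\qquad S=B\cap(M_{\mathbb Q}+\mathbb Qr).$$
These positive definite lattices are the orthogonal complements of $L\cap r^\perp$ in the unimodular lattices $\Lambda$ and $B$. Hence $\det S=\det K_r$.

The isometry $g$ is an involution of $\Lambda$. Let $P$ be its $(-1)$-eigenlattice. Since $1-g$ is twice the orthogonal projection to $P_{\mathbb Q}$, we have $2P^\vee\subset P$. So $\det P$ divides $2^{\operatorname{rk}P}$.

- If $gh=-h$, then $K_r=P$, so $\det K_r$ divides $8$.
- If $gh=h$, then $P\subset\Lambda_0$ is even of rank $2$. Its determinant divides $4$ and is $0$ or $3$ modulo $4$, so it equals $4$. As $K_r$ contains $P\oplus\mathbb Zh$ with finite index, $\det K_r$ is $3$ or $12$.

By Lemma 4, $S$ has at least $20$ roots, whereas $M$ has at most $14$. Apply (V) to a root of $S$ outside $M$. ∎

## 6. Proof of the Theorem

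Let $G_1\subset G$ be the subgroup fixing $h$ and $v$. It is normal, and $G/G_1$ embeds in $\{\pm1\}^2$. Elements of $G_1$ act trivially on $K^\vee/K\cong L^\vee/L$, so they restrict to elements of $\widetilde O^+(L)$.

Let $G$ act on functions by $(f|g)(Z)=\det(g|_L)\,f(gZ)$. Then $G_1$ fixes $F$, so the translates $F|g$ span a nonzero representation of $G/G_1$. Choose a common eigenvector $F'\ne0$ in it. Then $F'$ is a cusp form for $\Gamma$ of weight $12+N$. Its character $\chi:\Gamma\to\{\pm1\}$ equals $\det$ on the image of $G_1$.

Since $\Gamma$ permutes the mirrors, Proposition 5 shows that every translate of $F$ vanishes on all of them. Hence so does $F'$.

It remains to check the condition on $\chi$ in Fact C. Let $g\in G$ satisfy $(g-1)^3=0$ on $L$, and let $P\subset K$ be the $(-1)$-eigenlattice of $g$ in $\Lambda$. Then $(1-g)^3$ is $8$ times the orthogonal projection to $P_{\mathbb Q}$. As before, it follows that $\det P$ divides $8^{\operatorname{rk}P}$. If $P\neq0$, there are three possibilities, and each violates this:

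- $P=\mathbb Zh$, of determinant $3$;
- $P\subset\mathbb Zv$, of determinant at least $d/3>8$;
- $P=K$, of determinant $d>64$.

So $P=0$. Thus $g\in G_1$, and $\chi(g|_L)=\det(g|_L)=1$.

By Proposition 3, the weight $12+N$ of $F'$ is at most $18$ for $d$ as in (a), and at most $19$ for $d$ as in (b). Facts A and C now give the Theorem. ∎
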